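# All-or-Nothing Commitment on Volunteer Platforms: A Proof by Concavity

Claude

*Autonomous unpublished manuscript*

**Problem Definition:** A platform that assigns recurring tasks to volunteers must decide what share of this period's matches to lock in, or "adopt," for the next period. Lo, Manshadi, Rodilitz and Shameli proved that the myopically optimal share is zero or one, and they found the exact threshold between the two cases. We give a simpler proof of their theorem.

**Academic/Practical Relevance:** The long-run optimality results for this model rest on that theorem. Its original proof determines the sign of a second derivative at a critical point, a calculation tied to one formula for the matching function.

**Methodology:** We measure unmatched tasks on a scale that falls by one unit for each arriving volunteer. On this scale, the platform minimizes a function that is visibly concave.

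**Results:** One identity gives both the all-or-nothing structure and the threshold. We also give short proofs of the three long-run theorems for the base model. The myopic rule extends to matching probabilities with no closed form.

**Managerial Implications:** Full adoption is myopically optimal exactly when it secures at least as many matches as the volunteers it withdraws from the spot market would make by arriving there first.

## 1. Introduction

Food recovery platforms depend on volunteers to carry donations that recur from week to week. A volunteer may sign up for a single trip or adopt a donation and keep it. Adoption removes the risk that the donation goes unclaimed, but it can also reduce the supply of volunteers for other donations. We first recall what is known about this trade-off and then describe our contributions.

### 1.1. Background on the Adoption Problem

Lo et al. (2020, 2024) modeled the trade-off in work with Food Rescue U.S. Their central result, Theorem 1, says that a platform maximizing next period's matches should adopt everything or nothing, according to an explicit threshold.

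Their proof differentiates the number of matches twice and solves the first-order condition. It substitutes the solution into the second derivative, finds that the result is positive, and so excludes interior maxima. A separate calculation then compares the two endpoints. This leads to the question addressed here:

*Is there a direct reason why partial adoption never helps?*

### 1.2. Our Contributions

**Proving the Myopic Rule:** After an increasing change of scale, the number of missed donations is a concave function of the adoption level. It is therefore smallest at an endpoint, and its two endpoint values give the threshold. Sections 3.1 and 3.2 contain the whole proof, which uses only the definition of the model.

**Recovering the Long-Run Results:** We also prove Theorems 2–4 of Lo et al., the last with a slightly better constant and under the growth condition used in their proof. A short martingale argument derives the matching function itself. None of this is needed for Theorem 1.

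**Isolating the Cause:** The all-or-nothing structure holds because a volunteer is less likely to match when fewer donations remain. Section 4 shows that the exponential form of the matching function plays no role in it.

### 1.3. Related Literature

The model, the four theorems and the observation that the myopic objective is quasiconvex are due to Lo et al. So are the pathwise comparison and the perfect-matching benchmark that we adapt for the long-run results. Our numbering and comparisons refer to their arXiv text. We know of no other argument for Theorem 1, although we have not checked the proof in the journal's supplement.

Mastin and Jaillet (2013) obtained the matching function for balanced markets by the differential equation method of Wormald (1999), and Lo et al. extended it to unbalanced markets. Our change of scale is ordinary separation of variables in that differential equation. The resulting identity is a rearrangement of their solution, and our contribution is its use in the adoption problem.

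The finite greedy process is the absorption process of Blomqvist (1952); see also Rawlings (1997). The martingale in Appendix A.1 is the analogue of the familiar count of kernel vectors of a random matrix over a finite field, and we do not claim it as new.

## 2. Model

We use the deterministic model of Lo et al., in which all four theorems are stated.

### 2.1. Model Dynamics

In period $t$ there are $d_t$ donations, $v_t$ volunteers and $k_t$ adopted pairs, where $0\le k_t\le\min\{d_t,v_t\}$.

**Matching Process:** Participants outside the adopted pairs meet in a spot market. For a fixed $c>0$, a spot market with $a$ donations and $b$ volunteers produces

$$\mu(a,b)=a+b-\frac1c\log\left(e^{ca}+e^{cb}-1\right)\tag{1}$$

matches. Since $\max\{e^{ca},e^{cb}\}\le e^{ca}+e^{cb}-1\le e^{c(a+b)}$, we have $0\le\mu(a,b)\le\min\{a,b\}$. The total number of matches is

$$m_t=k_t+\mu(d_t-k_t,\,v_t-k_t).\tag{2}$$

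**Donation and Volunteer Dynamics:** The platform chooses the fraction $z_t\in[0,1]$ of these matches to be adopted. The next state is

$$\begin{aligned}
d_{t+1}&=(1-\beta)d_t+\beta'm_t,\\
k_{t+1}&=(1-\gamma)z_tm_t,\\
v_{t+1}&=(1-\alpha)v_t+(\alpha'+\gamma')m_t-\eta z_tm_t,
\end{aligned}\tag{3}$$

where $\eta:=\gamma-\alpha+\alpha'$. Here $\alpha,\beta,\gamma\in[0,1]$ are dropout rates, and $\alpha',\gamma'\ge0$ and $\beta'>\beta$ govern engagement and growth. Because $m_t\le\min\{d_t,v_t\}$, the next state is again feasible:

$$d_{t+1}-k_{t+1}\ge(\beta'-\beta)m_t,\qquad v_{t+1}-k_{t+1}\ge(1-\alpha+\alpha')(1-z_t)m_t.\tag{4}$$

### 2.2. Platform Optimization Problem

Given an initial state, a horizon $T$ and a discount factor $\delta\ge0$, the platform maximizes $\sum_{t=1}^T\delta^{t-1}m_t$. A decision $z_t$ is *myopically optimal* if it maximizes $m_{t+1}$. If $m_t=0$, the decision has no effect.

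Following Lo et al., we call $\eta\le0$ the *Adoption Growth Dominance (AGD)* regime and $\eta>0$ the *Adoption Growth Non-Dominance (AGN)* regime.

## 3. Main Results

Section 3.1 introduces the change of scale, and Section 3.2 uses it to prove the main theorem. Sections 3.3 and 3.4 treat the long-run problem in the two regimes.

### 3.1. Linearizing the Matching Function

For $x>0$, define

$$\phi(x)=\frac1c\log(e^{cx}-1).$$

Its derivative $1/(1-e^{-cx})$ is positive and strictly decreasing, so $\phi$ is strictly increasing and strictly concave. Equation (1) says that $e^{c(a-\mu(a,b))}-1=(e^{ca}-1)e^{-cb}$. Taking logarithms,

$$\boxed{\;\phi\big(a-\mu(a,b)\big)=\phi(a)-b\;}\qquad(a>0,\ b\ge0).\tag{5}$$

Thus each unit of spot volunteers lowers $\phi(\text{open donations})$ by one. It follows that $\mu$ is nondecreasing in $b$ and, by symmetry, in $a$.

The same identity explains why (1) describes greedy matching. We record this for completeness and prove it in Appendix A.1.

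**Proposition 1 (Large-Market Limit; Lo et al., Proposition 2).** *Let $\lfloor nb\rfloor$ volunteers arrive one at a time to $\lfloor na\rfloor$ donations, with each pair compatible independently with probability $c/n$. Each volunteer takes a compatible open donation if there is one. Then the number of matches, divided by $n$, converges almost surely to $\mu(a,b)$.*

### 3.2. Optimal Myopic Policy

When $x$ donations are open, closing one by adoption does the work of $\phi'(x)$ spot volunteers. This value rises as adoption proceeds and $x$ falls. The number of spot volunteers given up for each adoption stays the same. Adoption therefore has increasing returns, and the platform should not stop halfway.

**Theorem 1 (Optimal Myopic Policy; Lo et al.).** *Suppose $m_0>0$, and let $D_k=(1-\gamma)m_0$ and $D_v=(\alpha-\alpha'-\gamma)m_0$. Then $m_1$ is maximized over $z_0\in[0,1]$ by*

$$z_0^*=\begin{cases}1,&\text{if }\gamma\le\alpha-\alpha'\ \text{ or }\ cd_1\le\log\dfrac{e^{c(D_k-D_v)}-1}{e^{-cD_v}-1},\\[2mm]0,&\text{otherwise.}\end{cases}\tag{6}$$

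*Proof.* Write $z=z_0$. By (3), $d_1$ does not depend on $z$. The next spot market has $d_1-zD_k$ donations, a positive number by (4). It has $v_1(0)-z(D_k-D_v)$ volunteers. So (2) and (5) give

$$\phi\big(d_1-m_1(z)\big)=\phi(d_1-zD_k)+z(D_k-D_v)-v_1(0).\tag{7}$$

Since $\phi$ is increasing, maximizing $m_1$ means minimizing the right side. That side is concave in $z$, so it is minimized at $0$ or $1$. The choice $z=1$ is optimal exactly when

$$\phi(d_1-D_k)+D_k-D_v\le\phi(d_1).\tag{8}$$

After multiplying by $c$ and exponentiating, this reads

$$e^{cd_1}\left(e^{-cD_v}-1\right)\le e^{c(D_k-D_v)}-1.$$

The right side is nonnegative, since $D_k-D_v=(1-\alpha+\alpha')m_0$. If $\gamma\le\alpha-\alpha'$, the left side is nonpositive and the inequality holds. Otherwise, dividing by $e^{-cD_v}-1>0$ gives the threshold in (6). ∎

When $\gamma<1$, the right side of (7) is strictly concave, so no interior level even ties with the optimum.

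The threshold also has a direct meaning. By (5), condition (8) is equivalent to

$$\mu(d_1,\,D_k-D_v)\le D_k.\tag{9}$$

Full adoption secures $D_k$ matches and withdraws $D_k-D_v$ volunteers from the spot market. It is optimal exactly when those volunteers, given first pick of all $d_1$ donations, would make no more than $D_k$ matches.

### 3.3. Optimal Policy in the Adoption Growth Dominance Regime

The decision that maximizes next period's volunteer pool is $\zeta=1$ in the AGD regime and $\zeta=0$ in the AGN regime. When that decision is also myopically optimal, nothing is gained by departing from it.

**Theorem 2 (Optimal Policy in the AGD Regime; Lo et al.).** *If $\eta\le0$, then $z_t=1$ for all $t$ is optimal.*

By Theorem 1, full adoption is myopically optimal at every state in this regime. Theorem 2 therefore follows from the next lemma, which is proved in Appendix A.2.

**Lemma 1 (From Myopic to Long-Run Optimality).** *Fix the state in period $\tau$. Suppose $\zeta$ is myopically optimal at every state reached by always choosing $\zeta$. Then that policy maximizes each of $m_{\tau+1},\dots,m_T$.*

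### 3.4. Optimal Policy in the Adoption Growth Non-Dominance Regime

Now let $\eta>0$, and write $w=1-\alpha+\alpha'=\eta+1-\gamma$. In terms of $\phi$, the four minimum market thickness constraints of Lo et al. on a pair $d,v>0$ are

$$c(1-\beta)d\ge\log(w/\eta),\tag{10a}$$

$$(1-\beta+\beta')d\ge\phi(wd)-\phi(\eta d),\tag{10b}$$

$$d\ge\phi(v)-\phi\Big(\big(1-\tfrac{\alpha}{\alpha'+\gamma'}\big)v\Big),\tag{10c}$$

$$v\ge\phi(d)-\phi\Big(\big(1-\tfrac{\beta}{\beta'}\big)d\Big).\tag{10d}$$

Their constraints are defined when $\beta<1$ and $\alpha'+\gamma'>\alpha$, which we assume in the next theorem.

**Theorem 3 (Optimal Policy in the AGN Regime; Lo et al.).** *Let $(\bar d,\bar v)$ be any pair satisfying (10a)–(10d). If $d_\tau\ge\bar d$ and $v_\tau\ge\bar v$, then $z_t=0$ for all $t\ge\tau$ is optimal.*

Lo et al. state the theorem for the pair that minimizes $d$, and their proof takes (10d) to be tight. The first two constraints make no adoption myopically optimal. The last two keep the market above the thresholds, so Lemma 1 applies. Appendix A.3 gives the details and shows that the minimizing pair exists.

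Below these thresholds, no adoption still has a performance guarantee.

**Theorem 4 (Approximately Optimal Policy in the AGN Regime; after Lo et al.).** *Suppose $\alpha'+\gamma'\ge\alpha$ and $\min\{d_0,v_0\}>0$. Put*

$$A=1+\max\{\beta'-\beta,\ \gamma'-\alpha+\alpha'\},\qquad B=\max\{\beta',\ \alpha'+\gamma'\},\qquad r=\delta A.$$

*If $r<1$, the policy $z_t\equiv0$ earns at least a fraction $1-\kappa$ of the optimum, where*

$$\kappa=\min\left\{\frac{\log2}{c\min\{d_0,v_0\}}\left(1+\frac{B}{1-r}\right),\ 1\right\}.$$

The original bound has $1/(1-r^T)$ in place of the $1$ inside the parentheses. The growth condition $\alpha'+\gamma'\ge\alpha$ appears in the original proof as $A_2\ge1$, though not in the original statement. Our proof is in Appendix A.4.

## 4. Extensions

The all-or-nothing conclusion used only two facts: the spot market is affine in $z$, and (5) holds with an increasing concave $\phi$. We now vary the model while keeping both.

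### 4.1. Heterogeneous Volunteers

Lo et al. also consider volunteer types $j$ with their own engagement parameters $\alpha'^j$ and probabilities $\rho^j$ of accepting an adoption. In that model, existing adoptions cannot be dissolved by the platform. If type $j$ makes $s^j$ spot matches in period $0$, then $k_1=(1-\gamma)k_0+zD_k$ and $v_1=v_1(0)+zD_v$, where

$$D_k=(1-\gamma)\sum_j\rho^js^j,\qquad D_v=\sum_j(\alpha-\alpha'^j-\gamma)\rho^js^j.$$

Again $D_k\ge D_v$, and the proof of Theorem 1 applies with $d_1-(1-\gamma)k_0$ in place of $d_1$ on the right side of (7). An endpoint is optimal, and full adoption is optimal exactly when

$$D_v\ge0\quad\text{or}\quad c\big(d_1-(1-\gamma)k_0\big)\le\log\frac{e^{c(D_k-D_v)}-1}{e^{-cD_v}-1}.$$

This is their Proposition 3, except that the arXiv statement omits the factor $c$ on $(1-\gamma)k_0$.

### 4.2. General Matching Probabilities

Suppose an arriving volunteer matches with probability $p(u)$ when $u$ donations are open. Assume that $p:(0,\infty)\to(0,1]$ is continuous and nondecreasing, and that $\int_0^1du/p(u)=\infty$. Define $\mu_p(a,b)=a-u(b)$, where $u'=-p(u)$ and $u(0)=a$, and set $\mu_p(0,b)=0$. The base model has $p(u)=1-e^{-cu}$.

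**Proposition 2 (Optimal Myopic Policy for General Matching).** *Replace $\mu$ by $\mu_p$, and suppose $m_0>0$. Full adoption is myopically optimal if $\mu_p(d_1,D_k-D_v)\le D_k$. Otherwise, no adoption is myopically optimal.*

*Proof.* The function $\phi_p(x)=\int_1^xdu/p(u)$ is an increasing concave bijection from $(0,\infty)$ to $\mathbb R$. Since $\frac{d}{db}\phi_p(u(b))=-1$, identity (5) holds for $\phi_p$ and $\mu_p$. Also $0\le\mu_p(a,b)\le\min\{a,b\}$, so (4) still holds. Lines (7), (8) and (9) now apply unchanged. ∎

## 5. Conclusion

On the right scale, the number of missed donations is concave in the adoption level. This fact gives the all-or-nothing rule and its threshold, and it shows that the rule does not depend on a particular matching formula. Lo et al. observed numerically that optimal long-run decisions are also zero or one in thin AGN markets. Our argument does not settle that question.

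## Appendix A: Omitted Details from Section 3

The proofs of Theorems 3 and 4 use one further consequence of (1) and (2):

$$m_t=d_t+v_t-\frac1c\log\left(e^{cd_t}+e^{cv_t}-e^{ck_t}\right).$$

This expression increases with $k_t$. The argument of the logarithm is between one and two times $e^{c\max\{d_t,v_t\}}$. With $\ell=(\log2)/c$, it follows that

$$\min\{d_t,v_t\}-\ell\ \le\ \mu(d_t,v_t)\ \le\ m_t\ \le\ \min\{d_t,v_t\}.\tag{11}$$

### A.1. Proof of Proposition 1

The cases $a=0$ and $b=0$ are immediate, so let $a,b>0$. Take $n>c$, and put $q=1-c/n$ and $N=\lfloor nb\rfloor$. Let $U_j$ be the number of open donations after $j$ arrivals. The next volunteer fails to match with probability $q^{U_j}$, so

$$\mathbb E\left[q^{-U_{j+1}}-1\mid U_0,\dots,U_j\right]=\left(1-q^{U_j}\right)q^{1-U_j}=q\left(q^{-U_j}-1\right).$$

Hence $X_j=q^{-j}(q^{-U_j}-1)$ is a martingale.

Given the past, the possible values of $X_{j+1}$ differ by at most $(c/n)q^{-n(a+b)}$. This is at most $C/n$ for a constant $C$ and all large $n$. Since $X_j$ is their conditional mean, $|X_{j+1}-X_j|\le C/n$.

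The Azuma–Hoeffding inequality (Azuma 1967) states that a martingale with increments bounded by $L$ satisfies

$$\Pr(|X_N-X_0|\ge\varepsilon)\le2e^{-\varepsilon^2/(2NL^2)}.$$

Here the bound is at most $2e^{-\varepsilon^2n/(2bC^2)}$, which is summable in $n$. By the Borel–Cantelli lemma, $X_N-X_0\to0$ almost surely. As $X_0\to e^{ca}-1$ and $q^N\to e^{-cb}$, we obtain

$$q^{-U_N}\to1+(e^{ca}-1)e^{-cb}=e^{c(a-\mu(a,b))}.$$

Finally, $-n\log q\to c$, so $U_N/n\to a-\mu(a,b)$. ∎

### A.2. Proof of Lemma 1

Mark the trajectory of the constant policy $\zeta$ with stars, and take any other policy. We show by induction that $(d_t,v_t,m_t)\le(d_t^*,v_t^*,m_t^*)$ coordinatewise. Equality holds at $t=\tau$.

Assume the inequality at $t$, and choose $z'\in[0,1]$ with $z'm_t^*=z_tm_t$. By (3), using $z'$ at the starred state gives the same $k_{t+1}$ as the other policy, and values of $d_{t+1}$ and $v_{t+1}$ that are at least as large. Since $\mu$ is nondecreasing, $m_{t+1}$ is also at least as large.

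Now replace $z'$ by $\zeta$. This leaves $d_{t+1}$ unchanged. It does not lower $v_{t+1}$, by the definition of $\zeta$, and it does not lower $m_{t+1}$, by hypothesis. ∎

### A.3. Proof of Theorem 3

**Myopic optimality.** For $d>0$ and $0\le m\le d$, let

$$G(d,m)=(1-\gamma)\int_0^1\phi'\Big((1-\beta)d+\big(\beta'-s(1-\gamma)\big)m\Big)\,ds.$$

The argument of $\phi'$ is affine in $m$ and positive at $m=0$ and $m=d$, so it is positive throughout. At a state with $(d_0,m_0)=(d,m)$ and $m>0$, we have

$$mG(d,m)=\phi(d_1)-\phi(d_1-D_k),\qquad D_k-D_v=wm.$$

By (7), no adoption is myopically optimal exactly when $G(d,m)\le w$.

The inequality $G(d,0)\le w$ rearranges to (10a). The inequality $G(d,d)\le w$ is the reverse of (8) at $m_0=d_0=d$, which the algebra following (8) turns into (10b).

The function $\phi'(x)=\sum_{j\ge0}e^{-jcx}$ is convex and decreasing. So $G$ is convex in $m$, while $G(d,0)$ and $G(d,d)$ are nonincreasing in $d$. For $d\ge\bar d$, therefore,

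$$G(d,m)\le\max\{G(d,0),G(d,d)\}\le\max\{G(\bar d,0),G(\bar d,\bar d)\}\le w.$$

**Staying above the thresholds.** By (5) and the symmetry of $\mu$, constraints (10c) and (10d) are equivalent to

$$(\alpha'+\gamma')\mu(d,v)\ge\alpha v\qquad\text{and}\qquad\beta'\mu(d,v)\ge\beta d.\tag{12}$$

If $d_t\ge\bar d$ and $v_t\ge\bar v$, then $m_t\ge\mu(\bar d,\bar v)$ by (11). With $z_t=0$, equations (3) and (12) give $d_{t+1}\ge\bar d$ and $v_{t+1}\ge\bar v$. No adoption is thus myopically optimal along its whole trajectory, and Lemma 1 completes the proof. ∎

**The minimizing pair.** Take the nondegenerate case $\beta>0$ and $\gamma<1$. All four constraints hold when $d=v$ is large, because $G(d,0)$ and $G(d,d)$ tend to $1-\gamma<w$ and $\mu(d,d)/d\to1$.

Let $\bar d$ and $\bar v$ be the infima of the two coordinates over all feasible pairs. They are positive by (10a) and (12), and (10a) and (10b) hold at $\bar d$ by continuity.

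By (5), $\mu(d,\cdot)$ is concave, because $\phi^{-1}$ is convex. It also vanishes at zero. Hence every feasible $(d,v)$ satisfies

$$\frac{\mu(d,\bar v)}{\bar v}\ge\frac{\mu(d,v)}{v}\ge\frac{\alpha}{\alpha'+\gamma'}.$$

Letting $d\to\bar d$ gives (10c) at $(\bar d,\bar v)$, and (10d) follows symmetrically. So $(\bar d,\bar v)$ is the unique least feasible pair. Lowering $v$ preserves the first three constraints, so (10d) is tight there.

### A.4. Proof of Theorem 4

Starting from $(d_0,v_0)$, define a benchmark by $\hat m_t=\min\{\hat d_t,\hat v_t\}$ and

$$\hat d_{t+1}=(1-\beta)\hat d_t+\beta'\hat m_t,\qquad\hat v_{t+1}=(1-\alpha)\hat v_t+(\alpha'+\gamma')\hat m_t.$$

Since $\eta>0$, induction using (3) and (11) shows that $(d_t,v_t,m_t)\le(\hat d_t,\hat v_t,\hat m_t)$ under every policy. Since $\beta'>\beta$ and $\alpha'+\gamma'\ge\alpha$, the sequence $\hat m_t$ is nondecreasing. With $S=\sum_{t=1}^T\delta^{t-1}$, the value of the benchmark is therefore at least $S\min\{d_0,v_0\}$.

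Under no adoption, put $E_t=\max\{\hat d_t-d_t,\ \hat v_t-v_t\}$. By (11), $\hat m_t-m_t\le E_t+\ell$, and then (3) gives $E_{t+1}\le AE_t+B\ell$. As $E_0=0$, we have $E_t\le B\ell\sum_{j=0}^{t-1}A^j$. Exchanging the order of summation,

$$\sum_{t=1}^T\delta^{t-1}(\hat m_t-m_t)\ \le\ \ell S+B\ell\sum_{j=0}^{T-1}r^j\sum_{i=0}^{T-1-j}\delta^i\ \le\ \ell S\left(1+\frac{B}{1-r}\right).$$

Dividing by the value of the benchmark, which is at least the optimum, proves the theorem. ∎
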